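# A short proof of the existence of Yamabe stability optimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, König, Ratzkin and Wei proved that the best constant in the stability inequality for the Yamabe functional is attained when it lies strictly below a local threshold and a bubbling threshold. We give a short proof of this theorem, in every dimension $n\ge3$ and for every exponent $\gamma\ge2$. It uses only the Euclidean Sobolev inequality, Rellich's theorem, the triangle inequality and the convexity of $x^{\gamma/2}$.

## 1. Introduction

### The theorem

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$ with scalar curvature $R$. Put $p=\frac{2n}{n-2}$ and $a_n=\frac{n-2}{4(n-1)}$. Write $|u|_q$ for the $L^q$ norm, and set
$$
\|u\|^2=\int_M\big(|\nabla u|^2+a_nRu^2\big),\qquad
Y=\inf_{0\ne u\in H^1(M)}\frac{\|u\|^2}{|u|_p^2}.
$$
The Yamabe constant of the round sphere equals the Euclidean Sobolev constant
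$$
S=\inf\Big\{\int_{\mathbb R^n}|\nabla\varphi|^2:\ \varphi\in C_c^\infty(\mathbb R^n),\ |\varphi|_p=1\Big\}.
$$
We assume throughout that $0<Y<S$. Then $\|\cdot\|$ is an equivalent Hilbert norm on $H^1(M)$, with inner product $\langle\cdot,\cdot\rangle$.

Define the deficit, the set of Yamabe optimizers and the distance to that set by
$$
D(u)=\|u\|^2-Y|u|_p^2\ge0,\qquad
\mathcal O=\{h\ge0:\ h\ne0,\ D(h)=0\},\qquad
d(u)=\inf_{h\in\mathcal O}\|u-h\|.
$$
It is classical that $\mathcal O$ is nonempty and consists of smooth functions [11], so this is the set used in [1]. Since $\mathcal O\cup\{0\}$ is a closed cone, we have $d(u)\le\|u\|$, and $d>0$ outside this cone.

Fix $\gamma\ge2$. For $u\notin\mathcal O\cup\{0\}$ the stability quotient is
$$
J(u)=\frac{\|u\|^{\gamma-2}D(u)}{d(u)^\gamma}.
$$
The best stability constant and the two thresholds are
$$
\begin{aligned}
c&=\inf\{J(u):\ u\ge0,\ u\notin\mathcal O\cup\{0\}\},\\
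c^{\rm loc}&=\inf\{\liminf J(u_k):\ u_k\to h\text{ in }H^1\text{ for some }h\in\mathcal O\},\\
c^{\rm bub}&=\inf\{\liminf J(u_k):\ |u_k|_p=1,\ u_k\rightharpoonup0\text{ in }H^1\}.
\end{aligned}
$$
Since $J(\lambda u)=J(u)$ for $\lambda>0$, minimizing sequences have to be normalized. Either $|u_k|_p=1$, as in [1], or $\|u_k\|=1$ may be used.

**Theorem** (Andrade–König–Ratzkin–Wei [1]). *Let $n\ge3$, $0<Y<S$ and $\gamma\ge2$. Suppose that $c<c^{\rm loc}$ and $c<c^{\rm bub}$. Then every normalized minimizing sequence for $c$ has a subsequence converging strongly in $H^1(M)$. Its limit $u\ge0$ lies outside $\mathcal O\cup\{0\}$ and satisfies $J(u)=c$.*

### Previous work

Bianchi and Egnell [3] proved the stability inequality for the Euclidean Sobolev inequality, with $\gamma=2$. König [10] proved that its best constant is attained, and introduced the method of two thresholds. On closed manifolds, Engelstein, Neumayer and Spolaor [8] proved that $c>0$ for some $\gamma\ge2$. Exponents $\gamma>2$ are sometimes necessary [8, 9].

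For $\gamma=2$, attainment theorems involving an analogous one-bubble threshold are known in two other settings. Chakraborty, Ghosh and Karmakar [7] treat the Hardy–Sobolev inequality, and Li, Shen and Wang [12] treat hyperbolic space. The only proof of the theorem above that I know of is the original one [1, §§2–3].

### What is new

The contribution of this note is the proof. Put
$$
b=1-\frac YS\in(0,1).
$$
Suppose a minimizing sequence of unit energy loses energy $t$ in the weak limit. Then the deficit drops by at least $bt$. By convexity, the remainder term $d(u)^\gamma/\|u\|^{\gamma-2}$ drops by at most $t$, whatever $\gamma$ is. The limit still satisfies the stability inequality, so $bt\le ct$. Since $b=c^{\rm bub}>c$, this forces $t=0$.

This replaces the ingredients of [1] as follows.

| In [1] | Here |
|---|---|
| A second-derivative analysis showing that a three-parameter auxiliary function has no local minimum | Convexity of $x^{\gamma/2}$ |
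| A formula for $d$ in terms of a "stability mass", and two lemmas on its weak continuity | $d(u_k)\le\Vert u_k-h\Vert$ for fixed $h$ |
| $C^2$ compactness of normalized optimizers, by higher integrability and elliptic estimates | $H^1$ compactness, a one-line consequence of Lemma 1 |
| The Brezis–Lieb splitting [4] of the $L^p$ norm | The triangle inequality in $L^{p/2}$ |
| Separate proofs that the sequence is bounded and has a nonzero weak limit | Not needed |

The idea of applying an inequality to the weak limit and the Euclidean Sobolev constant to the remainder goes back to Lieb's lemma in Brezis–Nirenberg [5, Lemma 1.2]. We use no result of [1], and we do not use the positivity of $c$ from [8].

Section 2 contains the whole proof. The appendix is a complement on sufficient conditions for $c<c^{\rm bub}$ and is not needed for the theorem.

## 2. The proof

**Lemma 1.** *If $u\in H^1(M)$ and $v_k\rightharpoonup0$ in $H^1(M)$, then*
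$$
D(u+v_k)\ge D(u)+b\|v_k\|^2-o(1).
$$

*Proof.* By Rellich's theorem, $v_k\to0$ in $L^2$ and in $L^{p/2}$. For every $K>0$, Hölder's inequality gives
$$
|uv_k|_{p/2}\le K|v_k|_{p/2}+|u\mathbf 1_{\{|u|>K\}}|_p\,|v_k|_p .
$$
Letting $k\to\infty$ and then $K\to\infty$ shows that $|uv_k|_{p/2}\to0$. By the triangle inequality in $L^{p/2}$,
$$
|u+v_k|_p^2=|u^2+2uv_k+v_k^2|_{p/2}\le|u|_p^2+|v_k|_p^2+o(1).\tag{1}
$$

Next we recall Aubin's localization argument (see [11, Theorem 2.3]). Given $\varepsilon>0$, cover $M$ by finitely many normal coordinate balls, so small that $S|f|_p^2\le(1+\varepsilon)|\nabla f|_2^2$ for $f$ supported in any one of them. Choose smooth $\chi_j$ supported in these balls with $\sum\chi_j^2=1$. The same triangle inequality, together with $\sum\chi_j\nabla\chi_j=0$, gives
$$
S|v_k|_p^2\le S\sum_j|\chi_jv_k|_p^2
\le(1+\varepsilon)\int_M\Big(|\nabla v_k|^2+v_k^2\sum_j|\nabla\chi_j|^2\Big).
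$$
Since $(v_k)$ is bounded in $H^1$, $|v_k|_2\to0$ and $\varepsilon$ is arbitrary,
$$
S|v_k|_p^2\le\|v_k\|^2+o(1).\tag{2}
$$
The lemma follows from (1), (2) and $\|u+v_k\|^2=\|u\|^2+\|v_k\|^2+o(1)$. ∎

**Lemma 2.** *Bounded subsets of $\mathcal O$ are precompact in $H^1(M)$, and $c^{\rm bub}=b$.*

*Proof.* If $h_k\in\mathcal O$ and $h_k\rightharpoonup h$, then Lemma 1 gives $0=D(h_k)\ge b\|h_k-h\|^2-o(1)$. This proves the first claim.

If $(u_k)$ is admissible for $c^{\rm bub}$, then $\|u_k\|^2\ge Y$. Lemma 1 with $u=0$ gives $J(u_k)\ge D(u_k)/\|u_k\|^2\ge b-o(1)$. Hence $c^{\rm bub}\ge b$.

Conversely, take $\varphi\in C_c^\infty(\mathbb R^n)$ with $|\varphi|_p=1$, and let $E=\int|\nabla\varphi|^2$. In normal coordinates at some point, put $w_k(x)=k^{(n-2)/2}\varphi(kx)$. Then
$$
w_k\rightharpoonup0,\qquad |w_k|_p\to1,\qquad \|w_k\|^2\to E.
$$
Choose $h_k\in\mathcal O$ with $\|w_k-h_k\|^2\le d(w_k)^2+1/k$. The $h_k$ are bounded, so they converge strongly along a subsequence. Along it $\langle w_k,h_k\rangle\to0$, and therefore
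$$
\|w_k\|^2\ge d(w_k)^2\ge\|w_k\|^2-2\langle w_k,h_k\rangle-\tfrac1k=\|w_k\|^2-o(1).
$$
Thus $J(w_k/|w_k|_p)\to1-Y/E$. Taking the infimum over $\varphi$ gives $c^{\rm bub}\le b$. ∎

**Proof of the theorem.** Let $u_k\ge0$, $\|u_k\|=1$ and $J(u_k)\to c$. Pass to a subsequence with $u_k\rightharpoonup u\ge0$, and put
$$
t=\lim\|u_k-u\|^2=1-\|u\|^2\in[0,1].
$$
Choose $\theta\in[0,1]$ with $d(u)=\theta\|u\|$. By the definition of $c$,
$$
D(u)\ge c\,(1-t)\,\theta^\gamma.\tag{3}
$$
This also holds if $u\in\mathcal O\cup\{0\}$, since both sides then vanish.

For each fixed $h\in\mathcal O$ we have $d(u_k)^2\le\|u_k-h\|^2\to\|u-h\|^2+t$. Taking the infimum over $h$ gives
$$
\limsup d(u_k)^2\le d(u)^2+t=(1-t)\theta^2+t.\tag{4}
$$
Note that $D(u_k)=J(u_k)\,d(u_k)^\gamma$ and $c\ge0$. We apply, in this order, Lemma 1, inequality (4), the convexity of $x^{\gamma/2}$ and inequality (3):
$$
\begin{aligned}
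D(u)+bt&\le\liminf D(u_k)\\
&\le c\big((1-t)\theta^2+t\big)^{\gamma/2}\\
&\le c\big((1-t)\theta^\gamma+t\big)\\
&\le D(u)+ct .
\end{aligned}
$$
By hypothesis and Lemma 2, $c<b$. Hence $t=0$, that is, $u_k\to u$ strongly and $\|u\|=1$.

If $u\in\mathcal O$, then $c=\lim J(u_k)\ge c^{\rm loc}$, contrary to the hypothesis. So $d(u)>0$, and $J(u)=c$ by continuity.

Finally, $u_k/|u_k|_p\to u/|u|_p$ in $H^1(M)$. This gives the statement for sequences normalized in $L^p$. ∎

## Appendix. Sufficient conditions for $c<c^{\rm bub}$

In [1, §§4–5] the hypothesis $c<c^{\rm bub}$ is studied with the test functions of Aubin [2] and Schoen [14]. We show that one test function handles both cases. It is a projected bubble of the kind used by Rey [13].

Let $L=-\Delta+a_nR$ and $\mathcal O_1=\{h\in\mathcal O:|h|_p=1\}$. Each $h\in\mathcal O_1$ solves $Lh=Yh^{p-1}$. We use two classical facts.

* The Green function of $L$ satisfies $0<G(x,y)\le C\operatorname{dist}(x,y)^{2-n}$.
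* Given $x_0\in M$, there is a conformal metric with $\det g_{ij}=1$ near $x_0$ in normal coordinates [6]. For this metric $R=O(r^2)$ and $\Delta R(x_0)=-\frac16|W(x_0)|^2$, where $r=\operatorname{dist}(\cdot,x_0)$ and $W$ is the Weyl tensor [11, §5].

The constants $c$ and $b$ are conformally invariant, so we may use such a metric. If $M$ is locally conformally flat, we take it flat near $x_0$. Near $x_0$, the volume element and the Laplacian of radial functions are then the Euclidean ones. Put
$$
V_\mu=\frac{(\mu^2+r^2)^{(2-n)/2}}{(n-2)|\mathbb S^{n-1}|},\qquad \mu\ge0.
$$
If $n\le5$ or $M$ is locally conformally flat, the mass $\mathfrak m$ at $x_0$ is defined by $G(x_0,\cdot)=V_0+\mathfrak m+o(1)$ as $r\to0$.

**Proposition.** *We have $c<c^{\rm bub}$ in each of the following cases.*

(i) *$n\ge6$ and $M$ is not locally conformally flat.*

(ii) *Either $n\le5$ or $M$ is locally conformally flat, and in addition, at some $x_0$,*
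$$
\mathfrak m>\frac\gamma2(S-Y)\sup_{h\in\mathcal O_1}\Big(\int_Mh^{p-1}G(x_0,\cdot)\Big)^2.\tag{5}
$$

Case (i) is exactly the result of [1, §4]. Condition (5) is the mass dominance condition of [1, §5] up to a dimensional factor. As printed there, the left side carries an extra factor $2^{n-2}$ or $[n(n-2)]^{(n-2)/2}$, depending on which of that paper's two formulas for $\mathsf m_\infty$ is used. The computation below gives the factor $1$, and I claim only (5), not the less restrictive printed versions.

*Proof.* **Step 1: $\mathcal O_1$ is bounded in $L^\infty$.** Let $h\in\mathcal O_1$ and $m=\max h=h(x)$. Split the integral in $m=Y\int G(x,\cdot)h^{p-1}$ at the distances $\varepsilon m^{-2/(n-2)}$ and $\delta$ from $x$. Use $h\le m$ on the inner region and Hölder's inequality on the other two. This gives
$$
m\le C\varepsilon^2m+C\varepsilon^{(2-n)/2}\,m\Big(\int_{B_\delta(x)}h^p\Big)^{(p-1)/p}+C\delta^{2-n}.
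$$
By Lemma 2, $\mathcal O_1$ is precompact in $L^p$, so $\int_{B_\delta(x)}h^p\to0$ as $\delta\to0$, uniformly in $h$ and $x$. Choosing first $\varepsilon$ and then $\delta$ small gives $m\le m/2+C'$, with $C'$ independent of $h$.

**Step 2: a criterion.** For $w\ge0$, $w\neq0$, let $P(w)=\sup_{h\in\mathcal O_1}(\int h^{p-1}w)^2$. Completing the square in $\|w-\lambda h\|^2$ gives $d(w)^2\ge\|w\|^2-YP(w)$. Bernoulli's inequality then gives
$$
d(w)^\gamma\|w\|^{2-\gamma}\ge\|w\|^2-\tfrac\gamma2YP(w).
$$
Hence $D(w)<b\,d(w)^\gamma\|w\|^{2-\gamma}$, and so $c<b$, as soon as
$$
S|w|_p^2-\|w\|^2>\tfrac\gamma2(S-Y)P(w).\tag{6}
$$

**Step 3: the test function.** Let $U=\beta V_\mu$, where $\beta=(n-2)|\mathbb S^{n-1}|\,[n(n-2)\mu^2]^{(n-2)/4}$. This is the standard bubble. On $\mathbb R^n$ it satisfies
$$
-\Delta U=U^{p-1},\qquad \int U^{p-1}=\beta,\qquad \int U^p=N:=S^{n/2}.
$$
Fix a radial cutoff $0\le\chi\le1$ with small support, equal to $1$ near $x_0$. Put $f=\chi U^{p-1}$ and $w=L^{-1}f>0$. Then $w=\beta(\chi V_\mu+z_\mu)$, where
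$$
Lz_\mu=F_\mu:=2\nabla\chi\cdot\nabla V_\mu+V_\mu\Delta\chi-a_nR\chi V_\mu .
$$
By Hölder's inequality, $\|w\|^4=(\int fw)^2\le NS|w|_p^2$. Thus $S|w|_p^2\ge\|w\|^4/N\ge2\|w\|^2-N$. Also
$$
\|w\|^2=\int fw=N+O(\mu^n)+\beta\int fz_\mu .
$$
Therefore, as $\mu\to0$,
$$
\frac{S|w|_p^2-\|w\|^2}{\beta^2}\ge A_\mu-o(1),\qquad
A_\mu:=\frac1\beta\int fz_\mu=\langle\chi V_\mu+z_\mu,z_\mu\rangle.\tag{7}
$$

**Case (i).** Choose $x_0$ with $W(x_0)\ne0$. If the support of $\chi$ is small enough, the spherical means of $a_nR$ there are at most $-\kappa r^2$ for some $\kappa>0$. Hence
$$
A_\mu\ge\int\chi V_\mu F_\mu\ge\kappa\int r^2\chi^2V_\mu^2-C\longrightarrow+\infty .
$$
The divergence follows from monotone convergence, because $\int_0^1r^{5-n}dr=\infty$ for $n\ge6$. By Step 1, $0\le\int h^{p-1}w=Y^{-1}\int hf\le C\beta$ for all $h\in\mathcal O_1$. So $P(w)=O(\beta^2)$, and (7) gives (6) for small $\mu$.

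**Case (ii).** Here $|F_\mu|\le C/r$. By dominated convergence, $F_\mu\to F_0$ in $L^q$ for $n/2<q<n$. Hence $z_\mu$ converges uniformly to the continuous function $z_0=L^{-1}F_0$. Since $L(\chi V_0)=\delta_{x_0}-F_0$, we have $G(x_0,\cdot)=\chi V_0+z_0$, and so $z_0(x_0)=\mathfrak m$.

The functions $f/\beta$ form an approximate identity at $x_0$, so $A_\mu\to\mathfrak m$. Moreover $w/\beta\to G(x_0,\cdot)$ in $L^1$. By Step 1, $P(w)/\beta^2$ therefore tends to the supremum in (5). Thus (5) and (7) give (6) for small $\mu$. ∎

## References

1. J. H. Andrade, T. König, J. Ratzkin, J. Wei, *Existence of Yamabe stability optimizers*, arXiv:2608.10324 (2026).
2. T. Aubin, *Équations différentielles non linéaires et problème de Yamabe concernant la courbure scalaire*, J. Math. Pures Appl. 55 (1976), 269–296.
3. G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.
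4. H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.
5. H. Brezis, L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983), 437–477.
6. J. G. Cao, *The existence of generalized isothermal coordinates for higher-dimensional Riemannian manifolds*, Trans. Amer. Math. Soc. 324 (1991), 901–920.
7. S. Chakraborty, M. Ghosh, D. Karmakar, *Existence of Bianchi–Egnell stability extremizer for the Hardy–Sobolev inequality*, arXiv:2505.07039 (2025).
8. M. Engelstein, R. Neumayer, L. Spolaor, *Quantitative stability for minimizing Yamabe metrics*, Trans. Amer. Math. Soc. Ser. B 9 (2022), 395–414.
9. R. L. Frank, *Degenerate stability of some Sobolev inequalities*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 39 (2022), 1459–1484.
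10. T. König, *Stability for the Sobolev inequality: existence of a minimizer*, arXiv:2211.14185.
11. J. M. Lee, T. H. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987), 37–91.
12. J. Li, Y. Shen, Z. Wang, *Critical Poincaré–Sobolev stability inequalities on hyperbolic spaces: sharp constants and extremals*, arXiv:2611.39706 (2026).
13. O. Rey, *The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent*, J. Funct. Anal. 89 (1990), 1–52.
14. R. Schoen, *Conformal deformation of a Riemannian metric to constant scalar curvature*, J. Differential Geom. 20 (1984), 479–495.
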